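\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremn}{Theorem}[section]
\newtheorem{lemman}[theoremn]{Lemma}
\newtheorem{propositionn}[theoremn]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theoremn]{Definition}
\newtheorem{example}[theoremn]{Example}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Syl}{\operatorname{Syl}_2}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
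\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\proofname}{\textbf{Proof}}

\begin{document}

\title[Strongly closed subgroups of $2$-fusion systems]{Strongly closed subgroups and normal subsystems\\ of $2$-fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a saturated fusion system on a finite $2$-group $S$, and let $P$ be a strongly $\F$-closed subgroup. We determine exactly when $\F$ has a normal subsystem on $P$. The only obstruction is an $\F$-essential subgroup with respect to $P$ whose automizer involves $Sz(q)$ or $PSU_3(q)$, with $P$ inducing the center of a Sylow $2$-subgroup. This extends the theorem of Foote on strongly closed $2$-subgroups from finite groups to all saturated $2$-fusion systems. As an application, we show that a simple fusion system on $S$ has no proper nontrivial strongly closed subgroup unless $S$ maps onto a Sylow $2$-subgroup of one of these groups. In particular it has none when $S$ is generated by involutions.
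\end{abstract}
\maketitle

\section{Introduction}

A Sylow subgroup of a normal subgroup of a finite group is strongly closed. At the prime $2$ the converse is almost true. Extending the work of Goldschmidt \cite{Gol} on the abelian case, Foote \cite{Foo} proved that it fails only in the presence of Suzuki groups or three-dimensional unitary groups. Flores and Foote \cite{FF} later treated the odd primes.

For fusion systems the same question asks whether quotients have kernels. If $\F$ is saturated and $P$ is strongly $\F$-closed, then the quotient $\F/P$ is always defined, but there may be no normal subsystem on $P$ in the sense of Aschbacher \cite{Asc}. The theorems on finite groups do not predict the answer, because $\F$ may be exotic. Indeed, for odd $p$ there are simple fusion systems with a nontrivial strongly closed subgroup of index $p$ (see \cite{Oli,COS}).

K\i zmaz \cite{Kiz} proved a version of the Alperin fusion theorem for the fusion inside $P$, and deduced that $P\unlhd\F$ if and only if there is no $\F$-essential subgroup with respect to $P$. In this paper we show that, for $p=2$, the same subgroups decide whether there is a normal subsystem on $P$. We need the following definitions, the first of which is from \cite{Kiz}.\medskip

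\textbf{Definitions.} Let $\F$ be a saturated fusion system on a finite $2$-group $S$, and let $P$ be strongly $\F$-closed.
\begin{enumerate}
\item[(\textbf{a})] A subgroup $Q\le P$ is \textbf{$\F$-centric with respect to $P$} if $C_P(Q\varphi)\le Q\varphi$ for all $\varphi\in\Hom_\F(Q,P)$. It is \textbf{$\F$-essential with respect to $P$} if in addition $Q<P$, $Q$ is fully normalized, and $\Out_P(Q)$ lies in a proper subgroup $M$ of $\Out_\F(Q)$ such that, for $g\notin M$, the group $M\cap M^g$ contains no conjugate of a nontrivial subgroup of $\Out_P(Q)$.
\item[(\textbf{b})] An \textbf{exceptional simple group} is a simple group $Sz(q)$ or $PSU_3(q)$ with $q=2^n\ge4$. Let $Q$ be $\F$-essential with respect to $P$, and let $L$ be the normal closure of $\Out_P(Q)$ in $\Out_\F(Q)$. We call $Q$ \textbf{exceptional} if $L/O_{2'}(L)$ is an exceptional simple group in which the image of $\Out_P(Q)$ is the center of a Sylow $2$-subgroup.
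\end{enumerate}

\begin{theorem}\label{A}
Let $\F$ be a saturated fusion system on a $2$-group $S$, and let $P$ be strongly $\F$-closed. Then $\F$ has a normal subsystem on $P$ if and only if no $\F$-essential subgroup with respect to $P$ is exceptional.
\end{theorem}

Exceptional subgroups already occur in finite groups (Example \ref{ex}). Thus, at the prime $2$, exotic fusion systems contribute no new obstruction. When the obstruction is present, it can be seen in the structure of $S$.

\begin{theorem}\label{B}
In the situation of Theorem \ref{A}, suppose that $\F$ has no normal subsystem on $P$. Then the following hold:
\begin{enumerate}
\item[(a)] Some exceptional $\F$-essential subgroup with respect to $P$ is normal in $P$.
\item[(b)] $P$ has a characteristic subgroup $W$ such that $\Aut_P(W)$ is not a Sylow $2$-subgroup of its normal closure in $\Aut_\F(W)$.
\item[(c)] There are normal subgroups $P_0<P<P_1$ of $S$ such that $P_1/P_0$ is a direct product of Sylow $2$-subgroups of exceptional simple groups and $P/P_0=Z(P_1/P_0)$. Moreover $\Out_{P_1}(P)\cong P_1/P$, and this is a Sylow $2$-subgroup of a normal subgroup of $\Out_\F(P)$.
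\end{enumerate}
\end{theorem}

Our main application concerns simple fusion systems.

\begin{theorem}\label{C}
Let $\F$ be a simple saturated fusion system on a $2$-group $S$. Suppose that no quotient of $S$ is isomorphic to a Sylow $2$-subgroup of an exceptional simple group; this holds, for example, if $S$ is generated by involutions. Then $1$ and $S$ are the only strongly $\F$-closed subgroups.
\end{theorem}

We do not know whether the hypothesis on $S$ can be removed. Recall that $P$ is \textbf{resistant} if it is normal in every saturated fusion system on $P$, and \textbf{strongly resistant} \cite{Kiz} if it is normal in every saturated fusion system in which it is strongly closed.

\begin{corollary}\label{D}
Let $\F$ be a saturated fusion system on a $2$-group $S$, and let $P$ be strongly $\F$-closed. Suppose that $|S:PC_S(P)|\le4$, or that every normal subgroup of $P$ can be generated by $11$ elements. Then $\F$ has a normal subsystem on $P$. In particular, every resistant $2$-group of sectional rank at most $11$ is strongly resistant.
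\end{corollary}

We construct the subsystem from the normal closures of the groups $\Aut_P(U)$ in $\Aut_\F(U)$. The difficulty is that these contain automorphisms of odd order which extend to larger subgroups, and the extensions might generate $2$-elements that do not come from $P$. We exclude this by pushing up. The methods of Sections \ref{s:push} and \ref{s:crit} come from Baumann \cite{Bau} and Stellmacher \cite{Ste}, and Proposition \ref{critical} is modelled on the local $C(G,T)$-theorem (see \cite{BHS}). We need to generate a Sylow normalizer rather than a group, and so we cannot simply quote those results. The classification of finite simple groups enters through Theorems \ref{foote} and \ref{ff}.\medskip

\textbf{The organization of the paper:} Section 2 contains the notation and the quoted results. In Section 3 we reduce the construction of the subsystem to a statement about Sylow normalizers, analyse a minimal counterexample to that statement, and prove Theorems \ref{A} and \ref{B}. Theorem \ref{C} and Corollary \ref{D} are proved in Section 4.

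\section{Preliminaries}

\subsection{Fusion inside a strongly closed subgroup}
We refer to \cite{AKO,Crv} for fusion systems, and we write maps on the right. Throughout, $\F$ is a saturated fusion system on a $2$-group $S$, $P$ is strongly $\F$-closed, and $\CC$ is the set of subgroups that are $\F$-centric with respect to $P$. This set is closed under $\F$-conjugacy and overgroups in $P$. We use the following facts freely, for $U\le P$.

\begin{itemize}
\item If $U^*\in U^\F$ is fully normalized, then some $\varphi\in\Hom_\F(N_S(U),S)$ maps $U$ to $U^*$, and hence $N_P(U)$ into $N_P(U^*)$. We call $U$ \textbf{extremal} if $|N_P(U)|=|N_P(U^*)|$.
\item If $U$ is fully normalized, then it is fully centralized and receptive, $\Aut_S(U)\in\Syl(\Aut_\F(U))$, and $\Aut_P(U)$ is strongly closed in $\Aut_S(U)$ with respect to $\Aut_\F(U)$ \cite[Section 3.1]{Kiz}.
\item If $U\in\CC$ and $U\le R\le P$, then $C_{\Aut(R)}(U)$ is a $2$-group, by Thompson's $A\times B$ lemma. If also $U\unlhd R$, then $R$ is the full preimage of $\Aut_R(U)$ in $N_P(U)$.
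\end{itemize}

\begin{definition}
A \textbf{$P$-automorphism} of $U\le P$ is a map $\varphi c_x\varphi^{-1}$ with $\varphi\in\Hom_\F(U,P)$ and $x\in N_P(U\varphi)$. Let $\Theta(U)\unlhd\Aut_\F(U)$ be the group generated by the $P$-automorphisms. We call $U$ \textbf{regular} if every $2$-element of $\Theta(U)$ is a $P$-automorphism.
\end{definition}

These notions are invariant under $\F$-isomorphisms, and the restriction of a $P$-automorphism to an invariant subgroup is a $P$-automorphism. If $U$ is fully normalized, the $P$-automorphisms are the $\Aut_\F(U)$-conjugates of the elements of $\Aut_P(U)$, and those in $\Aut_S(U)$ lie in $\Aut_P(U)$. Hence an extremal subgroup $U$ is regular if and only if $\Aut_P(U)\in\Syl(\Theta(U))$.

\begin{lemman}\label{transfer}
Let $D\times C$ be a Sylow $2$-subgroup of a finite group $G$, where $D$ is strongly closed and $C\le Z(G)$. Then $O^2(G)D\unlhd G$ and $D\in\Syl(O^2(G)D)$.
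\end{lemman}
\begin{proof}
If $(dc)^g=d'c'$ with $d,d'\in D$ and $c,c'\in C$, then $d^g=d'c'c^{-1}\in D$, and so $c=c'$. Thus $D$ contains the focal subgroup, and the focal subgroup theorem applies.
\end{proof}

Let $W\in\CC$ be fully normalized, and set $Q=WC_S(W)$. Since $Q\cap P=W$, the subgroup $Q$ is fully normalized and $\F$-centric, with $N_S(Q)=N_S(W)$. By the model theorem \cite{BCGLO}, $N_\F(Q)$ is the fusion system of a finite group $G_W$ with Sylow $2$-subgroup $N_S(W)$ such that $C_{G_W}(Q)\le Q\unlhd G_W$. We have $W\unlhd G_W$ and $\Aut_{G_W}(W)=\Aut_\F(W)$. Put
\[G_W^+=C_{G_W}(Q/W),\qquad \Theta^+(W)=\Aut_{G_W^+}(W).\]
Then $N_P(W)\le G_W^+$, and so $\Theta(W)\le\Theta^+(W)$. By coprime action $C_{G_W^+}(W)$ is a normal $2$-subgroup of $G_W$, and therefore lies in $Q$.

\begin{lemman}\label{model}
Let $W\in\CC$ be fully normalized and $T=N_P(W)$.
\begin{enumerate}
\item[(a)] If $W\unlhd B\le P$ and $B\unlhd S$, then $\Aut_{G_W}(B)=N_{\Aut_\F(B)}(W)$.
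\item[(b)] Let $\Psi\unlhd\Aut_\F(W)$ with $\Psi\le\Theta^+(W)$ and $\Aut_T(W)\in\Syl(\Psi)$. Then there is $H\unlhd G_W$ with $H\le G_W^+$, $T\in\Syl(H)$, $\Aut_H(W)=\Psi$ and $C_H(W)=Z(W)$.
\end{enumerate}
\end{lemman}
\begin{proof}
(a) The $2$-group $C=C_{\Aut_\F(B)}(W)$ has a conjugate $C^\gamma\le\Aut_S(B)$. Hence $|C|\le|C_S(W\gamma):C_S(B)|\le|C_S(W):C_S(B)|$, and $C=\Aut_{C_S(W)}(B)$. If $\beta\in\Aut_\F(B)$ normalizes $W$, then $\beta|_W$ extends to an $\F$-automorphism of $BQ$. This is induced by some $g\in G_W$, which normalizes $BQ\cap P=B$, and $\beta\in Cc_g$.

(b) Let $G$ be the preimage of $\Psi$ in $G_W^+$. Then $G/W$ has the Sylow $2$-subgroup $T/W\times WC_G(W)/W$, and the second factor is central since it lies in $Q/W$. By Lemma \ref{transfer}, $H=O^2(G)T$ has the required properties; it is normal in $G_W$ by the Frattini argument.
\end{proof}

\subsection{Some results on finite groups}
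Epimorphisms of finite groups map Sylow normalizers onto Sylow normalizers. If groups $Y_j$ act on $O$, then $[O,\gen{Y_j\mid j}]=\prod_j[O,Y_j]$, a product of normal subgroups of $O$. If a $2$-group $T$ acts on a group $O_1O_2$ of odd order, where both factors are $T$-invariant and $O_1$ is normal, then $C_{O_1O_2}(T)=C_{O_1}(T)C_{O_2}(T)$.

\begin{theoremn}[Foote \cite{Foo}, see also \cite{FF}]\label{foote}
Let $D$ be a strongly closed $2$-subgroup of a finite group $G$ with $D\notin\Syl(\gen{D^G})$. Let $N$ be the largest normal subgroup of $G$ with $D\cap N\in\Syl(N)$, and put $\ov G=G/N$. Then $\gen{\ov D{}^{\ov G}}$ is a nontrivial direct product of exceptional simple groups, and $\ov D$ is the center of one of its Sylow $2$-subgroups.
\end{theoremn}

Let $V$ be a faithful $\mathbb F_2G$-module. An elementary abelian $2$-subgroup $A\le G$ is an \textbf{offender} if $|V:C_V(A)|\le|A|$, and a \textbf{best offender} if $|A||C_V(A)|\ge|A_0||C_V(A_0)|$ for all $A_0\le A$. A nontrivial offender contains a nontrivial best offender, and a best offender induces a best offender on every submodule. We write $\A(T)$ for the set of elementary abelian subgroups of maximal order in a $2$-group $T$, and $J(T)=\gen{\A(T)}$. The members of $\A(T)$ induce best offenders on every elementary abelian normal subgroup of $T$, and their intersection is $\Omega_1Z(J(T))$. See \cite[Section 9.2]{KS}.

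We need the following part of the general FF-module theorem.

\begin{theoremn}[Meierfrankenfeld--Stellmacher {\cite[Theorems 1--3]{MS}}]\label{ff}
Let $G$ be a finite group with $O_2(G)=1$, let $V$ be a faithful $\mathbb F_2G$-module, and suppose that the subgroup $G_0$ generated by the best offenders is nontrivial. Then $O^2(G_0)=K_1\times\dots\times K_k$, where the $K_i$ are normal in $G_0$, are permuted by $G$, are quasisimple or of order $3$, and satisfy $[V,K_i,K_j]=1$ for $i\ne j$.

Let $K=K_i$ and $\ov V=[V,K]/C_{[V,K]}(K)$, and let $G_K$ be the group induced by $G_0$ on $\ov V$. Best offenders on $V$ induce best offenders on $\ov V$, and one of the following holds, where $q$ is a power of $2$:
\begin{enumerate}
\item $G_K\cong SL_2(q)$, $q\ge2$, and $\ov V$ is a natural module.
\item $G_K\cong\Sym(n)$, $n\ge5$ odd, $\ov V$ is the natural module, and the best offenders are generated by transpositions.
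\item $(G_K,|\ov V|)$ is $(\Alt(6),2^4)$, $(\Alt(7),2^4)$ or $(3.\Alt(6),2^6)$. The nontrivial offenders form one conjugacy class of four-groups $A$, and $[\ov V,A]=C_{\ov V}(A)$ has index $4$.
\item $G_K$ is $\Sym(n)$ with $n\ge6$ even, or $\Alt(n)$ with $n\ge8$ even, and $\ov V$ is a natural module.
\item $K/Z(K)$ is $G_2(2)'$ or a simple group of Lie type in characteristic $2$ of Lie rank at least $2$, other than $Sp_4(2)'$. If it is $PSL_3(q)$ or $Sp_4(q)$, then $\ov V$ is a direct sum of isomorphic natural modules.
\end{enumerate}
\end{theoremn}

\section{Main Results}

\subsection{Construction of the subsystem}\label{s:constr}
In this subsection we assume that \emph{every member of $\CC$ is regular}. Let $\Lambda$ be the preimage of $O_{2'}(\Out_\F(P))$ in $\Aut_\F(P)$, and define a fusion system on $P$ by
\[\E=\gen{\Lambda,\ \Theta(U)\mid U\in\CC}.\]

\begin{lemman}\label{frattini}
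$\Aut_\F(P)$ normalizes $\E$, and every $\F$-morphism between subgroups of $P$ is an $\E$-morphism followed by a restriction of an element of $\Aut_\F(P)$.
\end{lemman}
\begin{proof}
The first assertion is clear. For the second, use downward induction on the order of the domain. By \cite[Theorem A]{Kiz}, the morphism is a composite of restrictions of $\F$-automorphisms of $P$ and of $\F$-essential subgroups $Q$ with respect to $P$. By the Frattini argument $\Aut_\F(Q)=\Theta(Q)N_{\Aut_\F(Q)}(\Aut_P(Q))$, and the elements of the second factor extend to $N_P(Q)>Q$.
\end{proof}

Thus $\E$ is $\F$-invariant: each $\varphi\in\Hom_\F(R,P)$ carries $\E$-morphisms between subgroups of $R$ to $\E$-morphisms. It also follows that $\CC$ is the set of $\E$-centric subgroups.

Let $W\in\CC$ be extremal and $T=N_P(W)$. We call a normal subgroup $\Psi$ of $\Aut_\F(W)$ \textbf{good} if $\Aut_T(W)\in\Syl(\Psi)$ and every element of $N_\Psi(\Aut_T(W))$ extends to an element of $\Aut_\E(T)$. Whether $\Theta(W)$ is good does not depend on the choice of the extremal subgroup $W$ in its $\F$-conjugacy class.

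\begin{lemman}\label{good}
Let $W$ and $T$ be as above, let $\Psi$ be good, and let $W\le R\le T$.
\begin{enumerate}
\item[(a)] If $g\in\Psi$ and $\Aut_R(W)^g\le\Aut_T(W)$, then $g$ extends to an element of $\Hom_\E(R,T)$.
\item[(b)] If $\tau\in\Aut_\F(R)$ has odd order and $\tau|_W\in\Psi$, then $\tau\in\Aut_\E(R)$.
\end{enumerate}
\end{lemman}
\begin{proof}
(a) Put $D=\Aut_T(W)$. By Alperin's theorem \cite{Alp} in $\Psi$, we have $g=g_1\cdots g_rh$ with $h\in N_\Psi(D)$. Here $g_i$ is a $2$-element normalizing a subgroup $D_i\le D$ such that $N_D(D_i)\in\Syl(N_\Psi(D_i))$ and $\Aut_R(W)^{g_1\cdots g_{i-1}}\le D_i$. Let $R_i$ be the preimage of $D_i$ in $T$. All elements of $N_\Psi(D_i)$ extend to $\F$-automorphisms of $R_i$, and $g_i$ is conjugate in this group to an element of $N_D(D_i)$. So $g_i$ extends to a $P$-automorphism of $R_i$. Since $h$ extends to $\Aut_\E(T)$, the claim follows.

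(b) By (a), $\tau|_W$ extends to an element of $\Aut_\E(R)$. Thus $\tau$ lies in the product of the normal subgroup $\Aut_\E(R)$ and the $2$-group $C_{\Aut_\F(R)}(W)$. As $\tau$ has odd order, it lies in the first factor.
\end{proof}

\begin{lemman}\label{top}
Let $B\in\CC$ be $\Aut_\F(P)$-invariant.
\begin{enumerate}
\item[(a)] If $\Psi\unlhd\Aut_\F(B)$, $\Psi\le\Theta^+(B)$ and $\Aut_P(B)\in\Syl(\Psi)$, then $\Psi$ is good. In particular $\Theta(B)$ is good.
\item[(b)] Suppose that $B$ is weakly $\F$-closed, $W\in\CC$ and $W\unlhd B$. Let $\tau\in\Aut_\F(B)$ have odd order and normalize every $\Aut_\F(B)$-conjugate of $W$. If $\tau|_W\in\Theta(W)$, then $\tau$ lies in a good subgroup of $\Aut_\F(B)$.
\end{enumerate}
\end{lemman}
\begin{proof}
(a) Note that $B\unlhd S$. Take $H\unlhd G_B$ as in Lemma \ref{model}(b). By Lemma \ref{model}(a), $\Aut_H(P)$ is normal in $\Aut_{G_B}(P)=\Aut_\F(P)$. Its Sylow $2$-subgroup is $\Inn(P)$, and so $\Aut_H(P)\le\Lambda$. Finally $N_H(P)$ maps onto $N_\Psi(\Aut_P(B))$.

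(b) Since $B$ is weakly closed, we may conjugate $W$ and $\tau$ by $\Aut_\F(B)$ so that $W$ is fully normalized. Take $H\unlhd G_W$ corresponding to $\Theta(W)$, and put $\Delta=\Aut_H(B)$ and $\Gamma=N_{\Aut_\F(B)}(W)$. Then $\Delta\unlhd\Gamma$ by Lemma \ref{model}(a). As $C_H(W)\le B$, the group $N_H(B)$ maps onto $N_{\Theta(W)}(\Aut_B(W))$. So $\tau\in\Delta C_\Gamma(W)$, whence $\tau\in\Delta$. The $2$-elements of $\Delta$ are $P$-automorphisms, since $N_P(W)\in\Syl(N_H(B))$. Moreover $N_H(B)$ normalizes $C_S(B)=C_{WC_S(W)}(B)$ and centralizes it modulo $W$, and so $\Delta\le\Theta^+(B)$.

Let $\Gamma_0$ be the core of $\Gamma$ in $\Aut_\F(B)$. Then $\tau\in\Delta\cap\Gamma_0$. Each $\Aut_\F(B)$-conjugate of $\Delta\cap\Gamma_0$ is normal in $\Gamma_0$ and meets $\Aut_S(B)$ inside $\Aut_P(B)$. Hence the product $\Psi$ of $\Theta(B)$ and all these conjugates satisfies the hypotheses of (a).
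\end{proof}

\begin{propositionn}\label{saturated}
If $\Theta(W)$ is good for every extremal $W\in\CC$, then $\E$ is saturated and $O^{2'}(\E)$ is a normal subsystem of $\F$ on $P$.
\end{propositionn}
\begin{proof}
We prove the following for $U\in\CC$ by downward induction on $|U|$.
\begin{enumerate}
\item[(S1)] $\Aut_\E(U)/\Theta(U)$ has odd order.
\item[(S2)] Every $\E$-isomorphism $\varphi:U\to U'$ extends in $\E$ to $N_\varphi=\{x\in N_P(U)\mid c_x^\varphi\in\Aut_P(U')\}$.
\end{enumerate}
Both hold for $U=P$, so let $U<P$. Let $U_1,U_2\in U^\F$ be extremal and $T_i=N_P(U_i)$. Call an isomorphism $U_1\to U_2$ \emph{admissible} if it has the form $\theta\cdot\varepsilon|_{U_1}$ with $\theta\in\Theta(U_1)$ and $\varepsilon\in\Hom_\E(T_1,T_2)$. Composites and inverses of admissible maps are admissible.

\emph{Claim. If $U_1<R\le T_1$, $\varphi\in\Hom_\E(R,T_2)$ and $U_1\varphi=U_2$, then $\varphi|_{U_1}$ is admissible.}

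We use induction on $|T_1:R|$, and may assume $R<T_1$. Put $R'=R\varphi$. By Sylow's theorem and Lemma \ref{good}(a), we may compose $\varphi$ with an extension of an element of $\Theta(U_2)$ so that $N_{T_2}(R')$ induces a Sylow $2$-subgroup of $N_{\Theta(U_2)}(\Aut_{R'}(U_2))$. Let $\Gamma=N_{\Aut_\E(R')}(U_2)$ and $\Aut_{T_2}(R')\le\Sigma\in\Syl(\Gamma)$. By (S1) and the regularity of $R'$, some $\chi\in\Hom_\F(R',P)$ carries $\Sigma$ into $\Aut_P(R'\chi)$. Hence restriction maps $\Sigma$ into $\Theta(U_2)$, and its kernel is induced by $Z(U_2)$ because $U_2\in\CC$. It follows that $\Sigma=\Aut_{T_2}(R')$. Choose $\gamma\in O^{2'}(\Gamma)$ with $\Aut_{T_1}(R)^{\varphi\gamma}\le\Sigma$. Then $\gamma|_{U_2}\in\Theta(U_2)$, and by (S2) the map $\varphi\gamma$ extends in $\E$ to $N_{T_1}(R)>R$. The claim follows.

By Lemma \ref{frattini}, for each $V\in U^\F$ we can choose $\chi_V\in\Hom_\E(N_P(V),P)$ with $V\chi_V$ extremal. We take the inclusion if $V$ is extremal. An $\E$-isomorphism $\varphi:V\to V'$ is a composite of $P$-automorphisms of conjugates of $U$ and of maps that extend in $\E$ to larger subgroups. By the claim, $\chi_V^{-1}\varphi\chi_{V'}$ is therefore admissible.

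In particular $\Aut_\E(U_1)$ is generated by $\Theta(U_1)$ and the restriction of $N_{\Aut_\E(T_1)}(U_1)$. The $2$-elements of the latter group are $P$-automorphisms, and (S1) follows. For (S2), write $\chi_U^{-1}\varphi\chi_{U'}=\theta\varepsilon$ as above. By Lemma \ref{good}(a), $\theta$, and hence $\theta\varepsilon$, extends in $\E$ to $N_\varphi\chi_U$. The image is determined by its action on $U'\chi_{U'}$, and so lies in $N_P(U')\chi_{U'}$. This proves (S2).

So $\E$ is generated by morphisms between centric subgroups, and every $\E$-class of centric subgroups has a fully automized and receptive member. By \cite{BCGLO} (see \cite[Theorem I.3.10]{AKO}), $\E$ is saturated. By Lemma \ref{frattini} it is weakly normal in $\F$, and then $O^{2'}(\E)$ is normal in $\F$ by Craven's theorem \cite{Cra}.
\end{proof}

\subsection{Pushing up}\label{s:push}
The proof of the next lemma adapts Stellmacher's argument \cite{Ste}. We include it because we cannot assume that $B$ lies in a unique maximal subgroup of $H$.

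\begin{lemman}\label{push}
Let $H=O^{2'}(H)$ be a finite group, $B\in\Syl(H)$ and $Z=\Omega_1Z(B)$. Let $Y\ge Z$ be an elementary abelian normal $2$-subgroup such that $Q=C_B(Y)\unlhd H$, $H/C_H(Y)\cong SL_2(q)$, $Y/C_Y(H)$ is a natural module, and $|Y:Z|=q\ge2$. Then either $Y$ lies in a characteristic subgroup of $B$ that is normal in $H$, or $[Q,O^2(H)]\le Y$.
\end{lemman}
\begin{proof}
Assume that the first conclusion fails. Note that $[Y,B]\le Z$, and that $[y,x]\notin C_Y(H)$ for $y\in Y\setminus Z$ and $x\in B\setminus Q$.

Consider the tree of the amalgamated product $H*_B(B\rtimes\Aut(B))$. Call the cosets of $H$ even vertices and the others odd. An even vertex $\alpha$ carries conjugates $H_\alpha,Q_\alpha,Y_\alpha$ of $H,Q,Y$, and an odd vertex $\lambda$ carries conjugates $B_\lambda,Z_\lambda$ of $B,Z$. The groups $Y_\sigma$ with $\sigma$ adjacent to $\lambda$ form an $\Aut(B_\lambda)$-orbit; let $V_\lambda$ be the subgroup they generate. Two neighbours $\lambda,\mu$ of $\alpha$ are \emph{opposite} if $B_\lambda$ and $B_\mu$ have different images in $H_\alpha/C_{H_\alpha}(Y_\alpha)$. These images then generate that group.

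The group generated by all $Y_\alpha$ is not contained in $Q$, by our assumption. Let $b$ be the least distance between even vertices $\alpha,\beta$ with $Y_\alpha\not\le Q_\beta$, and call such a pair at distance $b$ \emph{critical}. If $d(\alpha,\beta)\le b$, then $Y_\alpha\le B_\lambda$ for the neighbour $\lambda$ of $\beta$ in the direction of $\alpha$. So such a pair is critical exactly when $[Y_\alpha,Y_\beta]\ne1$. Label the path of a critical pair by $0,1,\dots,b$. Then $Y_0\cap Q_b=Z_1$, and by symmetry
\[B_{b-1}=Y_0Q_b,\quad B_1=Y_bQ_0,\quad [Y_0,B_1]=[Y_0,Y_b]=[B_{b-1},Y_b]\le Z_1\cap Z_{b-1}.\]
If $b=2$, then $[Q_0,Y_2]\le Z_1\le Y_0$. The normal closure of $Y_2$ in $H_0$ contains $O^2(H_0)$, and the second conclusion follows. Assume that $b\ge4$.

(1) \emph{Let $\lambda$ be opposite to $1$ at $0$, and let $\sigma$ be adjacent to $\lambda$. Then $H_0$ centralizes $[Y_\sigma,Y_{b-2}]$. If this commutator is trivial, then $\gen{B_\lambda,B_1}$ normalizes $Y_\sigma Y_0$.}

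The commutator lies in $Z_\lambda\le Y_0$ and in $Y_{b-2}$, so it is centralized by $B_\lambda$ and by $Y_bQ_0=B_1$. If it is trivial, then $Y_\sigma\le Q_{b-2}\le B_{b-1}$, and so $[Y_\sigma,Y_b]\le Y_0$. This proves (1).

(2) \emph{For some $\lambda$ and $\sigma$ as in (1), the pair $(\sigma,b-2)$ is critical.}

Otherwise $\gen{B_\lambda,B_1}$ normalizes $V_\lambda$ for every such $\lambda$. Since $B_\lambda$ and $B_1$ are conjugate in this group, $V_\lambda=V_1$. The subgroup generated by these $B_\lambda$ is normalized by $C_{H_0}(Y_0)$ and supplements it. So it is normal in $H_0$, and hence equal to $H_0$. Thus $V_1\unlhd H_0$, against our assumption.

By repeated use of (2) we obtain a path $2-b,\dots,b+2$ on which $(j,j+b)$ is critical for all even $j$ with $2-b\le j\le2$, with $-1,1$ opposite at $0$ and $1,3$ opposite at $2$. Choose $y\in\gen{B_{-1},B_1}$ with $B_1^y=B_{-1}$, and put $\lambda=1^y$, $\sigma=2^y$ and $R=[Y_\sigma,Y_{b-2}]$. If $R=1$, then (1) gives $Y_2\le Y_\sigma Y_0\le V_{-1}$. But $V_{-1}$ commutes with $Y_{2-b}$, while $Y_2$ does not. So $(\sigma,b-2)$ is critical and $R=[Y_\sigma,B_\lambda]$. By (1), $y$ centralizes $R$, whence
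\begin{equation}\tag{3}
C_R(H_2)=C_R(H_\sigma)<R.
\end{equation}
Also $R\le Z_1\le Y_2$. If $b\ge6$, then $Y_{b+2}$ centralizes $Y_{b-2}\ge R$. So $B_1$ and $B_3=Y_{b+2}Q_2$ centralize $R$, contrary to (3). Hence $b=4$.

By (2) applied to $(\sigma,2)$, there is a critical pair whose path begins with $0,\lambda,\sigma$. Let $u\in Y_4\setminus Q_0$, so that $\lambda^u$ is opposite to $\lambda$. If $[Y_\sigma^u,Y_\sigma]=1$, then (1), applied to this pair, shows that $\gen{B_\lambda,B_\lambda^u}$ normalizes $Y_\sigma^uY_0$. This group contains a Sylow $2$-subgroup of $H_0$ and is normalized by $u$, so it contains $u$. Thus $u$ normalizes $Y_\sigma Y_0$. If this happened for all $u$, then $B_1$, $B_\lambda$ and $y$ would normalize $Y_\sigma Y_0$, and $Y_2\le Y_\sigma Y_0$ would commute with $Y_\sigma$. So we can choose $u$ with $(\sigma,\sigma^u)$ critical.

Let $x\in Y_\sigma\setminus Z_\lambda$. Then $x^u\in B_\lambda\setminus Q_\sigma$, and so $c=[x,x^u]\in R\setminus C_R(H_\sigma)$. As $x$ and $u$ are involutions, $c=(xu)^4=[u^x,u]$. But $x\in H_2$ and $u\in Q_2$, and therefore $c\in[B_3,Y_4]=[Y_0,Y_4]$. By (1) applied to $(2,6)$, $H_2$ centralizes $c$. This contradicts (3).
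\end{proof}

\subsection{Critical groups}\label{s:crit}
In this subsection and the next, $X=O^{2'}(X)$ is a finite group, $T\in\Syl(X)$, $U=O_2(X)$, $J=J(T)$ and $Z=\Omega_1Z(J)$. We call $X$ \textbf{critical} if $N_X(T)$ is not generated by $T$ and the groups $N_Y(T)$ with $T\le Y=O^{2'}(Y)<X$. A quotient of a critical group by a normal $2$-subgroup is critical.

\begin{lemman}\label{normal}
If $X$ is critical and $C\unlhd X$, then $C\cap T\le U$ or $O^2(X)\le C$.
\end{lemman}
\begin{proof}
Otherwise $Y_1=O^{2'}(C)T$ and $Y_2=O^{2'}(N_X(C\cap T))$ are proper. By the Frattini argument $X=O^{2'}(C)Y_2$, and so $N_X(T)=N_{Y_1}(T)N_{Y_2}(T)$.
\end{proof}

\begin{definition}\label{block}
We say that $X$ is of \textbf{block type} if $O^2(X)=K_1\cdots K_k$, where the $K_i$ are normal in $O^2(X)UJ$ and are permuted transitively by $T$, and the following hold with $V_i=[U,K_i]$, $K=K_1$, $V=V_1$, $\ov V=V/C_V(K)$ and $R=C_V(J)$.
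\begin{enumerate}
\item[(a)] $V_i=[V_i,K_i]\le\Omega_1Z(U)$, $[V_i,K_j]=1$ for $i\ne j$, $C_T(V_1\cdots V_k)=U$, and $K/V$ is quasisimple.
\item[(b)] Either $K/O_2(K)\cong SL_2(q)$ with $q\ge4$ and $\ov V$ is natural; or $K/O_2(K)\cong3.\Alt(6)$ acts faithfully on $\ov V$ of order $2^6$, $q=4$, and $N_T(K)$ induces inner automorphisms on $K/O_2(K)$.
\item[(c)] $J=(J\cap K)C_J(V)$ and $|J:C_J(V)|=|V:R|=q$. Moreover $C_V(K)\le R$, and $[\ov V,J]=\ov R=C_{\ov V}(x)$ for all $x\in J\setminus C_J(V)$.
\end{enumerate}
\end{definition}

\begin{propositionn}\label{critical}
Let $X$ be critical with $C_X(U)\le U$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $O^2(X)$ centralizes $\Omega_1Z(U)$.
\item[(ii)] $T$ has a characteristic subgroup $W\unlhd X$ with $C_T(W)\le U$.
\item[(iii)] $X$ is of block type.
\end{enumerate}
\end{propositionn}
\begin{proof}
Assume that (i) and (ii) fail. By Lemma \ref{normal},
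\begin{equation}\tag{$\dagger$}
\text{$O^2(X)$ centralizes every characteristic subgroup of $T$ that is normal in $X$.}
\end{equation}
Choose $V_0\le\Omega_1Z(U)$ minimal subject to $V_0\unlhd X$ and $[V_0,O^2(X)]\ne1$. Put $C=C_X(V_0)$ and $\ov X=X/C$. By Lemma \ref{normal}, $|C/U|$ is odd and $O_2(\ov X)=1$. If $J\le U$, then $V_0\le J=J(U)\unlhd X$, against $(\dagger)$. So there are nontrivial best offenders on $V_0$, and by Lemma \ref{normal} the group they generate contains $O^2(\ov X)$. Thus $O^2(\ov X)=\ov K_1\times\dots\times\ov K_k$ as in Theorem \ref{ff}. Put $V_i=[V_0,\ov K_i]$. By the minimality of $V_0$, $T$ permutes the $\ov K_i$ transitively. In particular $[V_1,J]\ne1$.

\medskip
\emph{Step 1. For $\ov K_1$ we are in case (1) of Theorem \ref{ff}, or in case (2) with $n-1$ a power of $2$, or in case (3) with $N_T(\ov K_1)$ inducing inner automorphisms.}

Suppose not. Let $O$ be the preimage of $Z(O^2(\ov X))$, so that $|O/U|$ is odd. We first find proper subgroups $M_j\ge OT$ of $X$ such that the groups $Y_j=O^{2'}(M_j)$ generate $X$ modulo $O$.

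In case (5), apart from $G_2(2)'$, take the parabolic subgroups corresponding to the orbits of $T$ on the nodes of the Dynkin diagram of $O^2(X/O)$, extended by $T$. There are at least two orbits, since graph automorphisms of $PSL_3(q)$ and $Sp_4(q)$ do not preserve the module. For $G_2(2)'$ use the two maximal parabolic subgroups of $G_2(2)$.

In the remaining cases the simple factors are $\Alt(n)$, where $n\ge6$ and $n-1$ is not a power of $2$. Here $N_T(\ov K_1)$ acts through $\Sym(n)$, since for $n=6$ the other automorphisms do not preserve the module. If $n\le7$, it induces an odd permutation. A Sylow $2$-subgroup of $\Sym(n)$ lies in $\Sym(2)\wr\Sym(n/2)$ or $\Sym(n-1)$, and also in $\Sym(n/2)\wr\Sym(2)$ or $\Sym(a)\times\Sym(n-a)$ with $2\le a\le n-2$. The even parts of these two groups generate $\Alt(n)$, and we use the products of their $T$-conjugates. In these cases and for $G_2(2)'$, the simple factors have self-normalizing Sylow $2$-subgroups, so $M_j=OY_j$.

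The group generated by the $Y_j$ is normalized by $O$. So it is normal in $X$, and hence equal to $X$. Since $[O,X]=\prod_j[O,Y_j]$ and $[O,Y_j]\le Y_j$, the groups $N_{Y_j}(T)$ generate a subgroup containing $N_{[O,X]U}(T)$. It suffices to show that their images generate the normalizer of $T^*$ in $X^*=X/[O,X]U$, for then $X$ is not critical.

Now $O^2(X^*)$ is a central product of quasisimple groups, whose centers have odd order and lie in $Z(X^*)$. For $G_2(2)'$ and $\Alt(n)$ these centers are trivial, because odd permutations invert the centers of $3.\Alt(6)$ and $3.\Alt(7)$. So $T^*$ is self-normalizing. In the other cases the odd part of the Schur multiplier is the canonical one, so $O^2(X^*)$ is a quotient of a direct product of universal groups of Lie type. Its Cartan subgroup is then the product of the Cartan subgroups of the rank one subgroups. Grouping these by $T$-orbits and taking fixed points of $T$ modulo $T^*\cap O^2(X^*)$ gives $N_{X^*}(T^*)=\prod_jN_{Y_j^*}(T^*)$, as required.

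\medskip
\emph{Step 2. Let $B=C_T(Z)$. There is a $B$-invariant subgroup $\ov L\cong SL_2(q)'$ of $\ov K_1$ with $\ov T\cap\ov L\in\Syl(\ov L)$ such that, with $V_L=[V_0,\ov L]$, the group $\ov L\,\ov B$ acts on $V_L/C_{V_L}(\ov L)$ as $SL_2(q)$ on a natural module, and $J$ acts nontrivially.}

In case (3) put $q=4$. In cases (1) and (3), all members of $\A(T)$ that act nontrivially on $V_1$ induce the same offender, of order $q$. So $|V_1:C_{V_1}(J)|=q$. In case (2) we have $C_{V_1}(\ov K_1)=1$, since the natural module is a summand of the permutation module and so has trivial first cohomology. A Sylow $2$-subgroup of $\Sym(n)$ is transitive on its transpositions, so $J$ induces $\gen{(1\,2),(3\,4),\dots,(n-2\ n-1)}$. In every case $B$ centralizes $C_{V_1}(J)\le Z$. Therefore $B$ normalizes $\ov K_1$ and induces the same group on $V_1$ as $J$ does. Take $\ov L=\ov K_1$ in case (1), $\ov L=\gen{(1\,2\,n)}$ and $q=2$ in case (2), and a subgroup $\Alt(5)$ containing the offender in case (3). In the last case $\ov L$ is generated by two offenders, so it centralizes a subgroup of index at most $16$ in $V_1$, and the module is natural.

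\medskip
\emph{Step 3 (Baumann's argument).} Let $M$ be the preimage of $\ov L\,\ov B$, and put
\[T_1=T\cap M,\quad T_0=C_{T_1}(\ov L),\quad H_1=N_M(T_0),\quad H=\gen{B^{H_1}},\quad Y=V_LZ.\]
We show that $H$, $B$ and $Y$ satisfy the hypotheses of Lemma \ref{push}. We have $M=CH_1$, $T_1=T_0B\in\Syl(H_1)$, $T_0=C_{T_1}(V_L)$ and $H_1/C_{H_1}(V_L)\cong SL_2(q)$.

Let $A\in\A(T)$ with $A\not\le T_0$. Comparing orders gives $T_1=AT_0$ and $(A\cap T_0)V_L\in\A(T)$. So $\A(T_0)\subseteq\A(T)$, and $Y_1=\Omega_1Z(J(T_0))$ satisfies $Y\le Y_1\le(A\cap T_0)V_L$. Thus $\gen{J^{H_1}}$ centralizes $Y_1/V_L$, and $Y\unlhd H_1=\gen{J^{H_1}}N_{H_1}(J)$. Also $Z=\Omega_1Z(B)$, $|Y:Z|=q$, and $Q:=C_B(Y)=B\cap T_0=C_{T_0}(Y)\unlhd H_1$.

Since $[T_0,B]\le Q$, the group $H/Q$ has the abelian Sylow $2$-subgroup $B/Q\times(T_0\cap H)/Q$, whose second factor is central. As $B$ is characteristic in $T_1\cap H$, Burnside's fusion theorem shows that $B/Q$ is strongly closed, and the Frattini argument shows that $H=\gen{B^H}$. By Lemma \ref{transfer}, $B\in\Syl(H)$. Finally $H$ centralizes $Y/V_L$, so $C_H(Y)=C_H(V_L)$. Two conjugates of $B$ generate $H$ modulo $C_H(Y)$, so $|Y:C_Y(H)|\le q^2$ and $Y/C_Y(H)$ is natural. Note also that $\ov L\le\ov H$, whence $T_1=BU$.

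\medskip
\emph{Step 4. The group $X_1=\gen{H^{N_X(B)}}T$ is equal to $X$.}

The group $N_X(B)$ maps onto $N_{\ov X}(\ov B)$, and the conjugates of $\ov L$ under this group generate $O^2(\ov X)$. In case (2) use the $3$-cycles $(2i-1\ 2i\ n)$, and in case (3) use the normalizer in $\ov K_1$ of the four-group $\ov B\cap\ov L$. So $X=CX_1$. Since $[C,X_1]X_1$ is normal and contains $T$, we get $X=[C,X_1]X_1$.

Work modulo $U$. Then $C=[C,T_0]C_C(T_0)$, and $C_C(T_0)\le H_1$ normalizes $H$. So $[C,H]\le[C,T_0](C\cap H)$. As $T_0\le BU$, conjugating by $N_X(B)$ gives $[C,X_1]\le[C,T](C\cap X_1)$. Taking fixed points of $T$, we obtain $N_X(T)=N_{[C,T]T}(T)N_{X_1}(T)$. Both $[C,T]T$ and $X_1$ are generated by $2$-elements, and the former is proper. Hence $X_1=X$.

\medskip
\emph{Step 5. Conclusion.} A characteristic subgroup of $B$ that is normal in $H$ is characteristic in $T$, and is normal in $X$ by Step 4. By $(\dagger)$ it cannot contain $Y$. So Lemma \ref{push} gives $[Q,O^2(H)]\le Y$, and then $[U,O^2(H)]\le[T_0,O^2(H)]\le V_L$ by coprime action. By Step 4, $O^2(X)$ centralizes $U/V_0$. Hence $C=U$.

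Let $K_i$ be $O^2$ of the preimage of $\ov K_i$. Then $[U,K_i]=V_i$. If $\ov K_1$ had order $3$, or were an alternating group from case (2) or (3), we would have $N_X(T)=T$. So Definition \ref{block}(a) and (b) hold. There is an element $h\in N_H(B)$ of odd order that acts without fixed points on $B/Q\cong J/C_J(V_1)$. Since $h\in K_1$, we have $[J,h]\le J\cap K_1$. Together with Step 2 this gives (c).
\end{proof}

\subsection{Groups of block type}
Let $X$ be of block type, with the notation of Definition \ref{block}. Put
\[Y_i=V_iZ,\qquad Y=Y_1,\qquad Q=C_J(Y),\qquad C=C_J(K),\]
and let $\Y$ be the orbit of $Y$ under $\Aut(J)$. We record some consequences of the definition.

The $Y_i$ are distinct, as $J\cap K$ centralizes all of them except $Y$. So $N_T(Y)=N_T(K)$. An element $u\in N_T(K)$ that centralizes $\ov V$ centralizes the quasisimple group $K/V$, and hence $V$ by the three subgroups lemma. Then $u^2$ centralizes $K$. The group induced by $N_T(K)$ on $\ov V$ lies in $\Gamma L_2(q)$ or in $3.\Alt(6)$. Thus its elementary abelian subgroups have order at most $q$, and its involutions have centralizers of index at least $q$ in $\ov V$. Its elements that centralize $\ov R$ are induced by $J$, and it induces a cyclic group on $\ov R$.

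We have $|Y:Z|=|J:Q|=q$, and $C_J(y)=Q$ for $y\in Y\setminus Z$. If $A\in\A(T)$ and $A\not\le Q$, then $Y\cap A=Z$, so $J=AQ$ and $(A\cap Q)Y\in\A(T)$. It follows that $\Omega_1Z(Q)=Y$. The statements of this paragraph carry over to every member of $\Y$.

\begin{lemman}\label{classes}
\begin{enumerate}
\item[(a)] If $Y'\in\Y$, $Y'\ne Y$ and $[Y,Y']=1$, then $Y'\le RC$.
\item[(b)] At most one $Y'\in\Y$ does not commute with $Y$. If it exists, we call it the \textbf{partner} of $Y$, and then $J=Y'Q$ and $C_Q(Y')=RC$.
\item[(c)] Every member of $\Y$ is normalized by $C_T(J\cap U)$ and by every element of odd order in $N_X(T)$.
\end{enumerate}
\end{lemman}
\begin{proof}
We first show:
\begin{equation}\tag{$*$}
\text{if $A\le J$ and $AQ=J$, then $C_Q(A)\le RC$.}
\end{equation}
Let $x\in C_Q(A)$. Then $W=V\gen x$ is abelian and $[W,K]\le V$. We claim that $W=VC_W(K)$. For $3.\Alt(6)$ this follows from the coprime action of the center. For $SL_2(q)$, choose $g\in K$ such that $L=\gen{A,A^g}$ induces $SL_2(q)$ on $\ov V$. Then $K\le LV$ and $|W:C_W(L)|\le q^2\le|V:C_V(L)|$, and the claim follows. So $x=vc$ with $v\in V$ and $c\in C$. Then $[v,A]\le V\cap C=C_V(K)$, and so $v\in R$.

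(a) Take $A\in\A(T)$ with $A\not\le Q$, and put $A_1=C_A(Y')Y'\in\A(T)$. If $A_1\not\le Q$, then $(*)$ gives the result. Otherwise $Y\le A_1$ and $C_A(Y')=A\cap Q$, so $Y'\le A_1=(A\cap Q)Y\le VC$ by $(*)$. Suppose that $y=vc\in Y'$ with $v\in V\setminus R$ and $c\in C$. The commutators $[y,d]=[v,d]$ with $d\in J\cap K$ take $q$ values, and the nontrivial ones lie outside $C$. As $y$ has at most $q$ conjugates in $J$, these are all the commutators $[y,x]$ with $x\in J$. But $[y,Q]=[c,Q]\le C$. Hence $y\in\Omega_1Z(Q)=Y$ and $y\notin Z$. So $C_J(Y')=C_J(y)=Q$ and $Y'=Y$, a contradiction.

(b) Let $[Y,Y']\ne1$. Then $Y'\cap Q=Z$, so $J=Y'Q$, and likewise $J=VC_J(Y')$. By $(*)$, $C_Q(Y')\le RC$. Equality holds since $|Q:C_Q(Y')|=q=|V:V\cap RC|$. Let $x\in J\setminus Q$ be an involution, and write $x=y'vc$ with $y'\in Y'\setminus Q$, $v\in V$ and $c\in RC$. Then $1=x^2=[y',v]c^2$ and $c^2\in C$. So $v\in R$, and $x$ centralizes $Y'$. If also $[Y,Y'']\ne1$, it follows that $C_J(Y'')=Y''RC\le C_J(Y')$. Thus these centralizers are equal, and $Y''=Y'$.

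(c) Both kinds of elements normalize $J$ and each $Y_i$, and so also the partners of the $Y_i$. Any other $Y'\in\Y$ lies in $C_J(Y_1\cdots Y_k)=J\cap U$. Write an element $t\in N_X(T)$ of odd order as $t_1\cdots t_k$ with $t_i\in K_i$. Then $t_1$ acts on $V$ as $t$ does, so it normalizes $R$. By (a), $R\le Y'\le RC$, and so $t_1$ normalizes $Y'$. The same holds for each $t_i$.
\end{proof}

\begin{lemman}\label{thompson}
Let $N$ be a $2$-group with $T\le N$, $J\unlhd N$ and $N_N(J\cap U)=T$. Then $J(N)=J$.
\end{lemman}
\begin{proof}
Let $\Omega$ be the $N$-orbit of $Y$, and let $N_0$ be the kernel of $N$ on $\Omega$. Then $N_0$ normalizes $J\cap U$, so $N_0\le N_T(K)$. Hence $N_0$ normalizes $V^n$ and $C^n$ for all $n\in N$. Let $\rho_n:(VC)^n\to\ov V{}^n$ be the projection with kernel $C^n$. It suffices to show that every $A\in\A(N)$ lies in $N_0$. Suppose not, and put $A_0=A\cap N_0$.

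List the nontrivial $A$-orbits on $\Omega$. Whenever one consists of the partners of the members of another, discard one of the two. Let $\Omega_1,\dots,\Omega_s$ be those that remain, and put $k_j=|\Omega_j|$. As $A$ is abelian, $|A:A_0|\le\prod k_j$. Choose $n_j\in N$ with $Y^{n_j}\in\Omega_j$. Then choose elements $a\in A$, including $1$, such that the $Y^{n_ja}$ run once through a maximal commuting subset of $\Omega_j$. This subset has size $k_j$, or $k_j/2$ if $\Omega_j$ contains partners. Let $\mathcal N$ be the set of all chosen elements $n_ja$, and let $M=\prod_{n\in\mathcal N}V^n$, an elementary abelian group. Put $I_j=A_0/C_{A_0}(V^{n_j})$. Since $|C_{A_0}(M)M|\le|A|$, we have
\begin{equation}\tag{$**$}
|M:M\cap A|\le|A:C_{A_0}(M)|\le\prod_jk_j|I_j|.
\end{equation}

For distinct $m,n\in\mathcal N$, Lemma \ref{classes}(a) gives $V^m\le(RC)^n$ and $[V^m,J]\le C^n$. Since $[\ov V,J]=\ov R$, the map $(\rho_n):M\to\prod_{n\in\mathcal N}\ov V{}^n$ is surjective. For $x\in M\cap A$, the coordinate $x\rho_{n_ja}$ is determined by $x\rho_{n_j}$, and the latter is fixed by $I_j$. Let $e_j$ be the index of the image of $M\cap A$ in the product of the factors belonging to $\Omega_j$. Then $|M:M\cap A|\ge\prod e_j$, so we contradict $(**)$ by showing that $e_j>k_j|I_j|$. For this we may conjugate so that $n_j=1$.

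If $\Omega_j$ contains no partners, then
\[e_j\ge|\ov V|^{k_j-1}\,|\ov V:C_{\ov V}(I_j)|\ge16^{k_j-1}|I_j|>k_j|I_j|.\]
Suppose that $Y^a$ is the partner of $Y$ for some $a\in A$. Each $x\in M\cap A$ centralizes $Y$, and hence $Y^a$, so $x\rho_1\in\ov R$ by Lemma \ref{classes}(b). We claim that $I_j$ is faithful on $\ov R$. Otherwise some $a_0\in A_0$ acts on $V$ as an element $v'\in V^a\setminus Q$ does. Then $a_0=a_0^a$ acts on $V^a$ as $v=(v')^a\in V\setminus R$ does. Now $u=v'a_0$ centralizes $V$, and so $u^2=[v',a_0]=[v',v]$ centralizes $K$. This contradicts Definition \ref{block}(c). Thus $I_j$ is faithful on $\ov R$, so $|I_j|\le2$, and
\[e_j\ge|\ov V|^{k_j/2-1}\,q\,|\ov R:C_{\ov R}(I_j)|\ge16^{k_j/2-1}\cdot4\,|I_j|>k_j|I_j|.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
A \textbf{local group} for $(\F,P)$ is a finite group $X=O^{2'}(X)$ with a Sylow $2$-subgroup $T\le P$ such that $\F_T(X)\subseteq\F$, $O_2(X)\in\CC$ and $C_X(O_2(X))\le O_2(X)$. If $W\le T$ is normal in $X$, then $\Aut_X(W)\le\Theta(W)$, because $X$ is generated by conjugates of $T$.

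\begin{theoremn}\label{main}
Suppose that every member of $\CC$ is regular. Then $\Aut_X(T)\le\Aut_\E(T)$ for every local group $X$ with Sylow $2$-subgroup $T$. Consequently $\F$ has a normal subsystem on $P$.
\end{theoremn}
\begin{proof}
For $W\in\CC$ fully normalized, Lemma \ref{model}(b) with $\Psi=\Theta(W)$ gives a local group with Sylow $2$-subgroup $N_P(W)$. If the first assertion holds for this group, then $\Theta(W)$ is good. So the second assertion follows from the first and Proposition \ref{saturated}.

Take a counterexample to the first assertion in which $\F$ has as few morphisms as possible, then with $|T|$ maximal, and then with $|X|$ minimal. Every subgroup $Y=O^{2'}(Y)\ge T$ of $X$ is a local group, so $X$ is critical. Put $U=O_2(X)$, and choose $t\in N_X(T)$ of odd order with $\tau=c_t\notin\Aut_\E(T)$.

\medskip
\emph{Step 1. If $W\in\CC$ and $W\unlhd X$, then $W$ is extremal, $N_P(W)=T$, and $W$ is not $\Aut_\F(P)$-invariant.}

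Choose $\chi\in\Hom_\F(N_P(W),P)$ with $W\chi$ fully normalized. If the statement fails, then $\Theta(W\chi)$ is good, by the maximality of $|T|$ or by Lemma \ref{top}(a). Lemma \ref{good}(b) gives $\tau^\chi\in\Aut_\E(T\chi)$, which contradicts the invariance of $\E$.

\medskip
\emph{Step 2. Let $W_0\le U$ be normal in $X$ with $C_T(W_0)\le U$. Then $W=W_0C_T(W_0)\in\CC$, $N_P(W_0)=T$, and $W_0$ is not $\Aut_\F(P)$-invariant.}

Let $\varphi\in\Hom_\F(T,P)$ and $D=C_P(W_0\varphi)$. By Step 1, $N_P(U\varphi)=T\varphi$, so $N_D(U\varphi)\le U\varphi$. Since $U\varphi$ normalizes $D$, we get $D\le U\varphi$. Taking $\varphi$ with $W\varphi$ fully normalized shows that $W\in\CC$. Taking the inclusion shows that $W=W_0C_P(W_0)=W_0C_U(W_0)\unlhd X$. Now apply Step 1.

\medskip
\emph{Step 3. Let $i\ge0$ be maximal subject to $Z_i(P)\unlhd\F$ and $i$ being at most the class of $P$. Put $Z_*=Z_i(P)$. Then $Z_*\unlhd X$, and $\wt X=X/Z_*$ is of block type.}

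The group $\Aut_{Z_*}(U)\le\Aut_T(U)$ is normal in $\Aut_\F(U)$, so it lies in $O_2(\Aut_X(U))=\Inn(U)$. Hence $Z_*\le U$, and $Z_*\unlhd X$ as it is strongly closed. By Step 2 and Lemma \ref{normal}, $O^2(X)$ centralizes $Z_*$. So $C_{\wt X}(\wt U)\le\wt U$, and Proposition \ref{critical} applies to $\wt X$.

Suppose that (i) holds. We have $Z_*<P$ by Step 1. The group $Z^*=Z_{i+1}(P)$ centralizes $\wt U$, so $Z^*\le T$ and $\wt{Z^*}\le Z(\wt U)$. Therefore $Z^*\unlhd X$, and $X$ is a local group for the saturated system $\F'=N_\F(Z^*)$ on $S$, which is properly contained in $\F$. We check that $\F'$ satisfies our hypothesis.

For any $\F$-conjugate $Z^*\varphi$ there is $\chi\in\Hom_\F(N_S(Z^*\varphi),S)$ with $Z^*\varphi\chi=Z^*$. Composing with such maps shows two things. First, if $R$ is $\F'$-centric with respect to $P$, then $RZ^*\in\CC$. Second, a $P$-automorphism of $RZ^*$ in $\F$ that normalizes $Z^*$ is a $P$-automorphism in $\F'$. The group $\Theta'(R)$ formed in $\F'$ is the restriction of a subgroup of $\Theta(RZ^*)$ normalizing $R$ and $Z^*$. Its $2$-elements lift to $2$-elements, so $R$ is regular in $\F'$. We also see that the system $\E'$ formed in $\F'$ is contained in $\E$, as $\Aut_{\F'}(P)=\Aut_\F(P)$. By the minimality of $\F$, $\tau\in\Aut_{\E'}(T)\le\Aut_\E(T)$, a contradiction.

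If (ii) holds, let $W_0$ be the preimage of the characteristic subgroup. Then $N_P(T)\le N_P(W_0)=T$ by Step 2. So $T=P$ and $W_0$ is $\Aut_\F(P)$-invariant, against Step 2. Thus (iii) holds.

\medskip
\emph{Step 4. The contradiction.} Define $J$, $Y_j$ and $\Y$ in $\wt X$, and put $\wt P=P/Z_*$. The group $J\cap\wt U$ contains $[\wt U,O^2(\wt X)]$, so it is normal in $\wt X$, and its centralizer in $\wt T$ lies in $\wt U$. By Step 2, $N_{\wt P}(J\cap\wt U)=\wt T$. Lemma \ref{thompson} gives $J(N_{\wt P}(J))=J$. Therefore $J=J(\wt P)$.

Let $B$ be the kernel of the action of $P$ on $\Y$. Then $J\le\wt B$, and $B\le T$ since $B$ normalizes $J\cap\wt U$. Each $\varphi\in\Hom_\F(B,P)$ normalizes $Z_*$ and induces an automorphism of $J$. So it permutes $\Y$, and $B\varphi=B$. Thus $B$ is weakly closed.

Put $W=B\cap U=C_B(Y_1\cdots Y_k)$, a normal subgroup of $X$. By Lemma \ref{classes}(c), $C_T(W)\le W$, so $W,B\in\CC$ by Step 2. Every $\Aut_\F(B)$-conjugate of $W$ is the centralizer in $B$ of a subset of $\Y$, and so it is normalized by $\tau$, again by Lemma \ref{classes}(c). Since $\tau|_W\in\Theta(W)$, Lemma \ref{top}(b) shows that $\tau|_B$ lies in a good subgroup of $\Aut_\F(B)$. By Lemma \ref{good}(b), $\tau\in\Aut_\E(T)$. This contradiction completes the proof.
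\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
By Theorem \ref{main}, some fully normalized $U\in\CC$ is not regular. Choose it with $T=N_P(U)$ of maximal order, and then with $|U|$ maximal. Apply Theorem \ref{foote} to $D=\Aut_P(U)$ in $G=\Aut_\F(U)$, and let $L_1$ be one of the simple factors. Put $D_1=C_D(L_1)$, and let $R\unlhd T$ be its preimage.

By the Frattini argument, the image of $N_G(D_1)$ in $\ov G$ contains $L_1$. So the normal closure of $D$ in $N_G(D_1)$ contains a $2$-element $g$ whose image in $\ov G$ has order $4$. Now $g$ is not a $P$-automorphism, but it extends to a $2$-element of $\Theta(R)$. Thus $R$ is not regular, and $R=U$ by our choice. Hence $L_1$ is the only factor, and $L=\Theta(U)/\Inn(U)$ satisfies $L/O_{2'}(L)\cong L_1$, with $T/U$ mapping isomorphically onto the center of a Sylow $2$-subgroup. Each involution of $L_1$ lies in a unique Sylow $2$-subgroup. So the stabilizer of that Sylow subgroup in $\Out_\F(U)$ shows that $U$ is $\F$-essential with respect to $P$, and $U$ is exceptional.

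Let $H=\gen{T^{G_U}}\le G_U^+$. Then $H=O^2(H)T$ and $H/O_2(H)\cong L$. As $L=O^{2'}(L)$, a normal subgroup of $H$ that does not contain $O^2(H)$ maps into $O_{2'}(L)$, and so meets $T$ inside $U$. Let $W$ be the largest characteristic subgroup of $T$ that is normal in $H$.

Suppose that $O^2(H)$ centralizes $W$, and put $\wt H=H/W$. Then $O^2(H)$ acts nontrivially on $\wt U$, so $\Omega_1Z(\wt T)\le V=\Omega_1Z(\wt U)$. By the maximality of $W$, $O^2(H)$ does not centralize $V$, and some $A\in\A(\wt T)$ is not contained in $\wt U$. Since $|V:C_V(A)|\le|A:A\cap\wt U|$, $A$ induces a nontrivial offender on a noncentral composition factor of $V$. This contradicts Theorem \ref{ff}, where no exceptional simple group occurs.

So $C_H(W)$ maps into $O_{2'}(L)$. In particular $C_T(W)\le U$, and then $C_T(W)\le W$ by the maximality of $W$. Choose $\varphi\in\Hom_\F(N_S(W),S)$ with $W\varphi$ fully normalized. We have $N_P(U\varphi)=T\varphi$, and so $W\in\CC$ as in Step 2 of the previous proof.

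Suppose that $W$ is regular, and let $\Sigma=H\cap N_S(U)\in\Syl(H)$. As $\Aut_H(W)\le\Theta(W)$, each element of $\Sigma\varphi$ has the form $xc$ with $x\in N_P(W\varphi)$ and $c\in C_S(W\varphi)$. Since $[N_P(W\varphi),c]\le C_P(W\varphi)\le W\varphi$, the element $c$ normalizes $U\varphi$, and so $x\in T\varphi$. Therefore $\Sigma=TC_\Sigma(W)\le TO_2(H)$. This is false, since the Sylow $2$-subgroups of $L$ are nonabelian. Thus $W$ is not regular, and our choice gives $N_P(T)\le N_P(W)=T$. So $T=P$, which proves (a) and (b).

For (c), apply Theorem \ref{foote} to $P$ in $G_W$, whose Sylow $2$-subgroup is $S$. With $N$ as there, put $M=N\gen{P^{G_W}}$, $P_0=S\cap N$ and $P_1=S\cap M$. This gives the structure of $P_1/P_0$. We have $C_{P_1}(P)\le O_2(G_W)\cap M\le N$, so $\Out_{P_1}(P)\cong P_1/P$. Finally $\Aut_{P_1}(P)\in\Syl(\Aut_M(P))$, and $\Aut_M(P)\unlhd\Aut_\F(P)$ by Lemma \ref{model}(a).
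\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Let $\E_0$ be a normal subsystem on $P$, and let $Q\le P$ be fully normalized. Then $Q$ is fully $\E_0$-normalized, so $\Aut_P(Q)$ is a Sylow $2$-subgroup of $\Aut_{\E_0}(Q)\unlhd\Aut_\F(Q)$. Hence $Q$ is not exceptional. The converse is Theorem \ref{B}(a).
\end{proof}

\subsection{An example}
Every exceptional simple group gives rise to the obstruction in Theorem \ref{A}, by a well-known construction.

\begin{example}\label{ex}
Let $L$ be an exceptional simple group, $S_0\in\Syl(L)$, and $V$ a faithful $\mathbb F_2L$-module. Put $G=V\rtimes L$, $S=VS_0$ and $\F=\F_S(G)$. Since $Z(S_0)=\Omega_1(S_0)$, the subgroup $P=VZ(S_0)$ is strongly $\F$-closed. The subgroup $V$ is $\F$-essential with respect to $P$ and is exceptional. So $\F$ has no normal subsystem on $P$. In Theorem \ref{B}(c) one can take $P_0=V$ and $P_1=S$. For $L=Sz(8)$ we have $|S:P|=8$, so the bound on the index in Corollary \ref{D} is sharp.
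\end{example}

\section{Applications}

\subsection{Simple fusion systems}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Suppose that $\F$ has a proper nontrivial strongly closed subgroup, and let $P$ be a maximal one. As $\F$ is simple, it has no normal subsystem on $P$. Let $P_0$ and $P_1$ be as in Theorem \ref{B}(c).

Every morphism of $\F$ induces a morphism of $\F/P=N_\F(P)/P$ (see \cite[Section 5.2]{Crv}). So a subgroup that contains $P$ and is strongly closed in $N_\F(P)$ is strongly closed in $\F$. This applies to $PC_S(P)$ and to $P_1C_S(P)$, since each is the preimage in $S$ of a normal subgroup of $\Out_\F(P)$. The first is properly contained in the second. By the maximality of $P$ we get $C_S(P)\le P$ and $P_1=S$. Thus $S/P_0$ is a nontrivial direct product of Sylow $2$-subgroups of exceptional simple groups, contrary to the hypothesis.

Finally, such Sylow subgroups are nonabelian and all their involutions are central. So none of them is a quotient of a group generated by involutions.
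\end{proof}

\subsection{Small index and small rank}

\begin{proof}[\textbf{Proof of Corollary \ref{D}}]
Suppose that there is no normal subsystem on $P$. By Theorem \ref{B}(c), $|S:PC_S(P)|\ge|P_1:P|\ge8$. By Theorem \ref{B}(a), $P$ has a normal subgroup $Q$ such that $\Aut(Q)$ involves $Sz(2^n)$ with $n\ge3$, or $PSU_3(2^n)$ with $n\ge2$. By Zsigmondy's theorem, the order of this simple group has a prime divisor $r$ modulo which $2$ has order $4n$ or $6n$, respectively. An automorphism of order $r$ acts faithfully on $Q/\Phi(Q)$, so $Q$ needs at least $12$ generators. This proves the first assertion.

Now let $P$ be resistant of sectional rank at most $11$, and let $\E_0$ be a normal subsystem of $\F$ on $P$. Then $P\unlhd\E_0$. By the Frattini condition for $\E_0$, every $\F$-morphism between subgroups of $P$ extends to $P$. So all terms of the upper central series of $P$ are strongly $\F$-closed, and $P\unlhd\F$ by Aschbacher's criterion \cite[Proposition 4.62]{Crv}.
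\end{proof}

\begin{thebibliography}{99}
\bibitem{Alp} J. L. Alperin, \emph{Sylow intersections and fusion}, J. Algebra \textbf{6} (1967), 222--241.
\bibitem{Asc} M. Aschbacher, \emph{Normal subsystems of fusion systems}, Proc. London Math. Soc. \textbf{97} (2008), 239--271.
\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, Cambridge University Press, 2011.
\bibitem{Bau} B. Baumann, \emph{\"Uber endliche Gruppen mit einer zu $L_2(2^n)$ isomorphen Faktorgruppe}, Proc. Amer. Math. Soc. \textbf{74} (1979), 215--222.
\bibitem{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver, \emph{Subgroup families controlling $p$-local finite groups}, Proc. London Math. Soc. \textbf{91} (2005), 325--354.
\bibitem{BHS} D. Bundy, N. Hebbinghaus and B. Stellmacher, \emph{The local $C(G,T)$ theorem}, J. Algebra \textbf{300} (2006), 741--789.
\bibitem{Cra} D. A. Craven, \emph{Normal subsystems of fusion systems}, J. London Math. Soc. \textbf{84} (2011), 137--158.
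\bibitem{Crv} D. A. Craven, \emph{The theory of fusion systems}, Cambridge University Press, 2011.
\bibitem{COS} D. A. Craven, B. Oliver and J. Semeraro, \emph{Reduced fusion systems over $p$-groups with abelian subgroup of index $p$: II}, Adv. Math. \textbf{322} (2017), 201--268.
\bibitem{FF} R. J. Flores and R. M. Foote, \emph{Strongly closed subgroups of finite groups}, Adv. Math. \textbf{222} (2009), 453--484.
\bibitem{Foo} R. Foote, \emph{A characterization of finite groups containing a strongly closed $2$-subgroup}, Comm. Algebra \textbf{25} (1997), 593--606.
\bibitem{Gol} D. M. Goldschmidt, \emph{$2$-fusion in finite groups}, Ann. of Math. \textbf{99} (1974), 70--117.
\bibitem{Kiz} M. Y. K\i zmaz, \emph{A generalization of Alperin fusion theorem and its applications}, arXiv preprint, 2022.
\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The theory of finite groups}, Springer, 2004.
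\bibitem{MS} U. Meierfrankenfeld and B. Stellmacher, \emph{The general FF-module theorem}, J. Algebra \textbf{351} (2012), 1--63.
\bibitem{Oli} B. Oliver, \emph{Simple fusion systems over $p$-groups with abelian subgroup of index $p$: I}, J. Algebra \textbf{398} (2014), 527--541.
\bibitem{Ste} B. Stellmacher, \emph{Pushing up}, Arch. Math. \textbf{46} (1986), 8--17.
\end{thebibliography}

\end{document}
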